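# A short proof of Avramov's theorem on the vanishing of cotangent homology

Claude

*Autonomous unpublished manuscript*

## Abstract

Avramov proved, as Quillen had conjectured, that a homomorphism of commutative noetherian rings is locally complete intersection exactly when it is locally of finite flat dimension and its cotangent complex has finite flat dimension. We give a short proof that is the same in all characteristics. After passing to a surjection $R\to S$ of local rings, we show that $S$ retains finite projective dimension when $R$ is divided by a regular minimal generator of the kernel, and conclude by induction. This step needs one morphism of short exact sequences and a degree count in a free resolution of the residue field. The argument also yields the rigidity theorem of Briggs and Iyengar, and Briggs' theorem on conormal modules.

## Table of Contents

Introduction

1. Vanishing theorems
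2. Eventual acyclicity
3. Atiyah classes
4. Regular sequences

## Introduction

A regular sequence is built one element at a time, and the oldest homological criteria for recognizing one are proved in the same manner. The model is a theorem of Ferrand [10] and Vasconcelos [19]: an ideal $\mathfrak a$ of finite projective dimension in a local ring $R$ is generated by a regular sequence if $\mathfrak a/\mathfrak a^2$ is free over $S=R/\mathfrak a$. In the usual proof one picks a regular minimal generator $f$ of $\mathfrak a$, checks that $S$ has finite projective dimension over $R/fR$, and starts again.

Quillen [16, (5.7)] predicted that freeness of the conormal module can be replaced by finiteness of the flat dimension of the cotangent complex. Avramov [2] proved this for arbitrary homomorphisms of noetherian rings. His argument combines the rigidity and exponential growth of deviations, a spectral sequence comparing simplicial and DG (= differential graded) invariants, and estimates for the homology of Eilenberg–MacLane spaces. Turner [18] found another homotopical proof in positive characteristic. Recent work of Schürg [17], based on homotopy operations, treats a companion conjecture of Quillen in positive characteristic; that conjecture is not considered here.

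The shortest earlier proof known to us in full generality is due to Briggs and Iyengar [7], who show that the vanishing of a single cotangent homology functor suffices. They put a Hopf algebra structure on Hochschild cohomology with coefficients in the residue field, identify it with the enveloping algebra of a homotopy Lie algebra, and prove that the Atiyah class is equivariant for the adjoint action. They then invoke a theorem of Avramov and Halperin [4, Theorem C], which recognizes complete intersections from the radical of that Lie algebra.

We show that the induction of Ferrand and Vasconcelos can be carried out directly. No Hopf algebras, homotopy Lie algebras, minimal models, divided powers, or spectral sequences occur, and no result of [2], [4], or [7] is assumed. Apart from textbook commutative and homological algebra, we use the existence of Cohen factorizations and the basic properties of cotangent complexes listed in (1.3) and (3.2).

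The idea is as follows. Homology over $R/fR$ carries the operator of degree $-2$ of Gulliksen [12] and Eisenbud [9]. For perfect complexes over $S$ it is bijective in high degrees. The Atiyah class realizes this operator, after a map that splits over the residue field $k$, by $S$-linear chain maps. Such maps move any class two steps down a free resolution of $k$ over $S$, so no class can persist in high degrees.

Several ingredients come from earlier work. The Atiyah class is Illusie's [13]. Its use for this problem is due to Briggs and Iyengar, and the idea of mapping the cotangent complex to a perfect complex comes from [5] and [7]. For complete intersection maps, its relation to cohomology operators is recorded in [14, §2]. The closest antecedent of our descent theorem (4.1) is a result of Briggs, Grifo, and Pollitz [6, Theorem 3.1]. It shows that radical elements of degree two vanish on a support variety, which records infinite projective dimension over hypersurfaces. What we add is Proposition (2.1), and its use to pass from the Atiyah class straight to finite projective dimension.

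## 1. Vanishing theorems

We fix a homomorphism $\varphi\colon R\to S$ of commutative noetherian rings.

Complexes are graded homologically, $\Sigma$ is the suspension, and $\mathbf D(S)$ is the derived category. We write $\mathrm L(S|R)$ for the cotangent complex and set $\mathrm D_n(S|R,N)=\mathrm H_n(\mathrm L(S|R)\otimes^{\mathbf L}_SN)$. Thus $\operatorname{fd}_S\mathrm L(S|R)\le m$ says that $\mathrm D_n(S|R,-)$ vanishes on $S$-modules for all $n>m$. The map $\varphi$ is *locally of finite flat dimension* when $\operatorname{fd}_RS_{\mathfrak q}<\infty$ for every prime $\mathfrak q$ of $S$. The residue field at $\mathfrak q$ is denoted $k(\mathfrak q)$.

Let $(R,\mathfrak m,k)\to(S,\mathfrak n,\ell)$ be a local homomorphism. By [3, (1.1)], the induced map to the completion $\widehat S$ has a *Cohen factorization*. This is a factorization into local homomorphisms
$$R\longrightarrow R'\longrightarrow\widehat S$$
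with $R'$ complete, noetherian and flat over $R$, with $R'/\mathfrak mR'$ regular, and with $R'\to\widehat S$ surjective.

*Definition* (cf. [2, §1]). The map $\varphi$ is *complete intersection at* $\mathfrak q$ if $R_{\mathfrak q\cap R}\to\widehat{S_{\mathfrak q}}$ has a Cohen factorization in which the kernel of the surjection is generated by a regular sequence. It is *locally complete intersection*, or *l.c.i.*, if this holds at every prime of $S$.

Our goal is Avramov's theorem [2, (1.3)], together with the sharp bound from [2, (1.2)].

(1.1) QUILLEN'S CONJECTURE (Avramov). *These conditions on $\varphi$ are equivalent:*

(i) *$\varphi$ is l.c.i.*

(ii) *$\varphi$ is locally of finite flat dimension and $\operatorname{fd}_S\mathrm L(S|R)\le1$.*

(iii) *$\varphi$ is locally of finite flat dimension and $\operatorname{fd}_S\mathrm L(S|R)<\infty$.*

The substance lies in (iii) $\Rightarrow$ (i). It follows from a pointwise form of [7, Theorem A], which is proved at the end of Section 4.

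(1.2) RIGIDITY THEOREM (Briggs–Iyengar). *Let $\mathfrak q$ be a prime of $S$ with $\operatorname{fd}_RS_{\mathfrak q}<\infty$. If $\mathrm D_n(S|R,k(\mathfrak q))=0$ for one integer $n\ge2$, then $\varphi$ is complete intersection at $\mathfrak q$.*

The rest of this section deals with the formal parts of the proofs.

(1.3) *Remarks.* The following facts belong to the foundations of the theory [1], [13], [16].

(1) Homomorphisms $R\to R'\to S$ give an exact triangle
$$\mathrm L(R'|R)\otimes^{\mathbf L}_{R'}S\to\mathrm L(S|R)\to\mathrm L(S|R')\to\ ,$$
and hence the Jacobi–Zariski long exact sequence; cf. [13, II.2.1].

(2) If $S$ is flat over $R$, then $\mathrm D_n(S|R,N)\cong\mathrm D_n(S\otimes_RR''|R'',N)$ for each $R$-algebra $R''$ and each $(S\otimes_RR'')$-module $N$. For any $\varphi$ one has $\mathrm D_n(S|R,k(\mathfrak q))\cong\mathrm D_n(S_{\mathfrak q}|R_{\mathfrak q\cap R},k(\mathfrak q))$; cf. [1, (4.54), (4.59), (5.27)].

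(3) A field extension $k\subseteq\ell$ has $\mathrm D_n(\ell|k,\ell)=0$ for $n\ge2$; cf. [1, (7.4)].

(4) If $S=R/\mathfrak a$, then each $\mathrm H_n(\mathrm L(S|R))$ is finitely generated. It is zero for $n\le0$, and is $\mathfrak a/\mathfrak a^2$ for $n=1$. If $\mathfrak a$ is generated by a regular sequence of length $c$, then $\mathrm L(S|R)\simeq\Sigma S^c$; cf. [1, (4.55), (6.1), (6.25)].

The next lemma reduces both theorems to surjective maps. It comes from [3] and [2, (1.7)], and we include the proof for completeness.

(1.4) LEMMA. *Let $(R,\mathfrak m,k)\to(S,\mathfrak n,\ell)$ be a local homomorphism and let $R\to R'\to\widehat S$ be a Cohen factorization.*

(1) *$\operatorname{fd}_RS$ is finite if and only if $\operatorname{pd}_{R'}\widehat S$ is finite.*

(2) *$\mathrm D_n(S|R,\ell)\cong\mathrm D_n(\widehat S|R',\ell)$ for $n\ge2$.*

*Proof.* Let $B$ denote the regular local ring $R'/\mathfrak mR'$.

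(1) As $\widehat S$ is faithfully flat over $S$, we have $\operatorname{fd}_RS=\operatorname{fd}_R\widehat S$. A finite free resolution of $\widehat S$ over $R'$ is a flat resolution over $R$, which gives one implication. If $\operatorname{fd}_R\widehat S$ is finite, then $\operatorname{Tor}_i^{R'}(B,\widehat S)\cong\operatorname{Tor}^R_i(k,\widehat S)=0$ for $i\gg0$. Since $\ell$ has a finite free resolution over $B$, we get $\operatorname{Tor}^{R'}_i(\ell,\widehat S)=0$ for $i\gg0$, so $\operatorname{pd}_{R'}\widehat S$ is finite.

(2) By (1.3.2) we have $\mathrm D_n(\widehat S|S,\ell)\cong\mathrm D_n(\ell|\ell,\ell)=0$ for all $n$, whence $\mathrm D_n(S|R,\ell)\cong\mathrm D_n(\widehat S|R,\ell)$.

For $n\ge1$ we have $\mathrm D_{n+1}(\ell|B,\ell)=0$ by (1.3.4), so the canonical map
$$\mathrm D_n(R'|R,\ell)\cong\mathrm D_n(B|k,\ell)\longrightarrow\mathrm D_n(\ell|k,\ell)$$
is injective. It factors through $\mathrm D_n(\widehat S|R,\ell)$. Therefore the Jacobi–Zariski sequence of the factorization yields, for $n\ge2$, exact sequences
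$$0\to\mathrm D_n(R'|R,\ell)\to\mathrm D_n(\widehat S|R,\ell)\to\mathrm D_n(\widehat S|R',\ell)\to0.$$
The first term embeds in $\mathrm D_n(\ell|k,\ell)$, which is zero by (1.3.3). □

*Proof of* (i) $\Rightarrow$ (ii) *in Theorem* (1.1). Apply the lemma to each map $R_{\mathfrak q\cap R}\to S_{\mathfrak q}$. In view of (1.3.2) and (1.3.4), it shows that $\varphi$ is locally of finite flat dimension and that every $k(\mathfrak q)$ lies in the class
$$\mathcal N=\{N\mid \mathrm D_n(S|R,N)=0\text{ for all }n\ge2\}.$$
This class is closed under extensions and directed unions. It therefore contains a module $N$ as soon as it contains $S/\mathfrak q$ for all $\mathfrak q\in\operatorname{Supp}N$.

If some module is not in $\mathcal N$, choose a prime $\mathfrak q$ maximal with $S/\mathfrak q\notin\mathcal N$. The cokernel $N$ of $S/\mathfrak q\to k(\mathfrak q)$ is supported on strictly larger primes, so $N\in\mathcal N$. The exact sequences
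$$\mathrm D_{n+1}(S|R,N)\to\mathrm D_n(S|R,S/\mathfrak q)\to\mathrm D_n(S|R,k(\mathfrak q))$$
now give $S/\mathfrak q\in\mathcal N$, a contradiction. □

## 2. Eventual acyclicity

Here $(S,\mathfrak n,k)$ is a noetherian local ring, and tensor products are taken over $S$. A *perfect* complex means a bounded complex of free $S$-modules of finite rank. Chain maps are $S$-linear and have degree $0$.

(2.1) PROPOSITION. *Let $X$ be a complex of finitely generated $S$-modules, $P$ a perfect complex, and $\alpha\colon S\to P$ a chain map with $\mathrm H_0(\alpha\otimes k)\ne0$. Assume that for each perfect complex $Q$ there is a chain map $\theta\colon\Sigma^{-2}Q\to P\otimes Q$ such that, inside $\mathrm H_i(X\otimes P\otimes Q)$,*
$$\operatorname{Im}\mathrm H_i(X\otimes\alpha\otimes Q)\subseteq\operatorname{Im}\mathrm H_i(X\otimes\theta)\qquad\text{for }i\gg0.$$
*Then $\mathrm H_i(X)=0$ for $i\gg0$.*

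*Proof.* The bound on $i$ in the hypothesis may depend on $Q$, so we use a functor that ignores any finite range of degrees. For a complex $M$ set
$$T(M)=\mathrm H(Z\otimes M),\qquad\text{where}\quad Z=\varinjlim_m\ \prod_{i\ge m}\Sigma^{-i}X$$
and the transition maps are the projections. Homology commutes with products and direct limits, and so does tensoring with a perfect complex. Hence for perfect $Q$ there are natural isomorphisms
$$T_j(Q)\cong\varinjlim_m\ \prod_{i\ge m}\mathrm H_{i+j}(X\otimes Q).\tag{2.1.1}$$
As $Q$, $\Sigma^{-2}Q$, and $P\otimes Q$ are all perfect, the hypothesis gives
$$\operatorname{Im}T(\alpha\otimes Q)\subseteq\operatorname{Im}T(\theta).\tag{2.1.2}$$

Let $\epsilon\colon G\to k$ be a resolution by free $S$-modules of finite rank.

*Claim.* $T(G)=0$.

The image of $\alpha(1)$ in $P\otimes k$ is not a boundary, so there is a chain map $\lambda\colon P\to k$ with $\lambda\alpha(1)=1$. As $P\otimes G$ is a bounded below complex of free modules, $\lambda\otimes\epsilon\colon P\otimes G\to k$ lifts over $\epsilon$ to a chain map $\rho\colon P\otimes G\to G$. The composition $\rho\circ(\alpha\otimes G)$ lifts the identity of $k$, so it is homotopic to the identity of $G$.

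Fix $n$, let $\iota$ be the inclusion of the perfect subcomplex $Q=G_{\le n}$ into $G$, and set $U_n=\operatorname{Im}T(\iota)$. The map $\iota$ is homotopic to
$$\rho\circ(\alpha\otimes G)\circ\iota=\rho\circ(P\otimes\iota)\circ(\alpha\otimes Q).$$
By (2.1.2), it follows that $U_n\subseteq\operatorname{Im}T(\psi)$ for the chain map
$$\psi=\rho\circ(P\otimes\iota)\circ\theta\colon\ \Sigma^{-2}Q\longrightarrow G.$$
The source of $\psi$ is zero in degrees above $n-2$, so $\psi$ lands in $G_{\le n-2}$. Thus $U_n\subseteq U_{n-2}$. Since $U_n=0$ for $n<0$, every $U_n$ is zero. The functor $T$ commutes with directed unions, so $T(G)=\bigcup_nU_n=0$, as claimed.

The claim says that $Z\otimes^{\mathbf L}k\simeq0$. The complexes $M$ with $Z\otimes^{\mathbf L}M\simeq0$ form a triangulated subcategory of $\mathbf D(S)$. As it contains $k$, it contains every complex whose total homology has finite length. In particular $T(C)=0$, where $C$ is the Koszul complex on a finite set of generators of $\mathfrak n$. By (2.1.1), this means that $\mathrm H_i(X\otimes C)=0$ for $i\gg0$.

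Finally, let $Y$ be a complex of finitely generated modules and $C(s)$ the Koszul complex on an element $s\in\mathfrak n$. The module $\mathrm H_i(Y)/s\mathrm H_i(Y)$ embeds in $\mathrm H_i(Y\otimes C(s))$. If the latter is zero, then so is $\mathrm H_i(Y)$, by Nakayama's lemma. Removing the generators of $\mathfrak n$ one by one, we get $\mathrm H_i(X)=0$ for $i\gg0$. □

## 3. Atiyah classes

In this section and the next, $(R,\mathfrak m,k)$ is a noetherian local ring and $S=R/\mathfrak a$ for an ideal $\mathfrak a\subseteq\mathfrak m$.

(3.1) *DG modules* (cf. [15]). Let $B$ be a DG algebra. An exact sequence $0\to M'\to M\to M''\to0$ of DG $B$-modules defines an exact triangle in $\mathbf D(B)$. Its connecting morphism $M''\to\Sigma M'$ is natural in the sequence and compatible with restriction of scalars.

If $B\to B'$ is a quasi-isomorphism of DG algebras, then restriction $\mathbf D(B')\to\mathbf D(B)$ is an equivalence, and $\operatorname{Tor}^B(M,N)\cong\operatorname{Tor}^{B'}(M,N)$ naturally in DG $B'$-modules $M$ and $N$.

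(3.2) *The universal derivation* (cf. [1], [13], [16]). Choose a simplicial resolution $\varepsilon\colon\mathcal A\to S$ by polynomial $R$-algebras, with $\mathcal A_0=R$. Set $\mathcal L=\Omega_{\mathcal A|R}\otimes_{\mathcal A}S$. By definition, its normalization $L$ is the cotangent complex $\mathrm L(S|R)$. It is a complex of projective $S$-modules with $L_n=0$ for $n\le0$.

The universal derivation $d\colon\mathcal A\to\mathcal L$ defines a morphism of simplicial $R$-algebras $(\varepsilon,d)\colon\mathcal A\to S\ltimes\mathcal L$ to the trivial square-zero extension. Normalizing, with shuffle products, gives a morphism of DG $R$-algebras
$$\eta=(\varepsilon,d)\colon A\longrightarrow E=S\ltimes L.$$
Here $\varepsilon\colon A\to S$ is a quasi-isomorphism, and the elements of $A_1$ have square zero.

Let $f\in\mathfrak a$. As $\mathrm H_0(A)=S$, there is an $x\in A_1$ with $\partial(x)=f$. The isomorphism $\mathrm H_1(L)\cong\mathfrak a/\mathfrak a^2$ of (1.3.4) takes the class of the cycle $dx$ to that of $f$. The same then holds for the induced isomorphism $\mathrm H_1(L\otimes_Sk)\cong\mathfrak a/\mathfrak m\mathfrak a$.

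Let $K=R\oplus Re$, with $\partial(e)=f$, be the Koszul complex on $f$. The assignment $e\mapsto x$ defines a morphism of DG algebras $K\to A$. We view complexes of $S$-modules as DG modules over $A$ and $K$ by way of $K\to A\to S$.

(3.3) PROPOSITION. *With $f$, $x$, $K$ as above, let $\gamma\colon L\to\Sigma P$ be a chain map of complexes of $S$-modules. Let $\alpha\colon S\to P$ be the chain map with $\alpha(1)=\gamma(dx)\in P_0$.*

*For each perfect complex $Q$ over $S$ there is a morphism $\chi\colon\Sigma^{-2}Q\to Q$ in $\mathbf D(K)$, with cone $\Sigma^{-1}(K\otimes_RQ)$, and there is an $S$-linear chain map $\theta\colon\Sigma^{-2}Q\to P\otimes_SQ$, such that*
$$\theta=(\alpha\otimes_SQ)\circ\chi\qquad\text{in }\mathbf D(K).$$

*Proof.* The composition $K\to A\xrightarrow{\eta}E$ sends $e$ to $dx$. It induces the middle arrow in a commutative diagram of DG $K$-modules with exact rows
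$$\begin{array}{ccccccccc}
0&\to&\Sigma Q&\to&K\otimes_RQ&\to&Q&\to&0\\
&&\big\downarrow{\scriptstyle\xi}&&\big\downarrow&&\big\|&&\\
0&\to&L\otimes_SQ&\to&E\otimes_SQ&\to&Q&\to&0.
\end{array}$$
Here $\Sigma Q$ is identified with $e\otimes Q$, which is a DG submodule because $fQ=0$, and $\xi(e\otimes q)=dx\otimes q$.

Define $\chi$ so that $\Sigma^2\chi\colon Q\to\Sigma^2Q$ is the connecting morphism of the top row. Its cone is then as stated.

The bottom row is a sequence of DG $A$-modules by way of $\eta$. Since $L^2=0$ in $E$, the algebra $A$ acts on both end terms through $\varepsilon\colon A\to S$. Restriction $\mathbf D(S)\to\mathbf D(A)$ is an equivalence by (3.1). Hence the connecting morphism of this row is the restriction of a morphism
$$\operatorname{at}\colon Q\to\Sigma(L\otimes_SQ)\qquad\text{in }\mathbf D(S),$$
the *Atiyah class* of $Q$. As $Q$ is perfect, the morphism
$$\Sigma(\gamma\otimes_SQ)\circ\operatorname{at}\colon Q\to\Sigma^2(P\otimes_SQ)$$
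is represented by an $S$-linear chain map, which we write as $\Sigma^2\theta$.

Naturality of connecting morphisms gives $\operatorname{at}=\Sigma\xi\circ\Sigma^2\chi$ in $\mathbf D(K)$. The desired equality follows, because $(\gamma\otimes_SQ)\circ\xi=\Sigma(\alpha\otimes_SQ)$. □

## 4. Regular sequences

We continue with the surjection $(R,\mathfrak m,k)\to S=R/\mathfrak a$ and consider the following condition, taken from [5] and [7].

$(*)$ *There exist a perfect complex $P$ over $S$ and a morphism $\gamma\colon\mathrm L(S|R)\to\Sigma P$ in $\mathbf D(S)$ such that $\mathrm H_1(\gamma\otimes^{\mathbf L}_Sk)$ is injective.*

If the cotangent complex is itself isomorphic to a perfect complex, then $\gamma$ can be taken to be an isomorphism.

(4.1) DESCENT THEOREM. *Assume that $\operatorname{pd}_RS<\infty$ and that $(*)$ holds. If $f\in\mathfrak a\smallsetminus\mathfrak m\mathfrak a$ is $R$-regular and $\overline R=R/fR$, then $\operatorname{pd}_{\overline R}S<\infty$.*

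*Proof.* Use the notation of (3.2). As $L$ is a bounded below complex of projective modules, $\gamma$ is represented by a chain map. Let $\alpha\colon S\to P$ be as in (3.3). The class of $dx$ in $\mathrm H_1(L\otimes_Sk)\cong\mathfrak a/\mathfrak m\mathfrak a$ is that of $f$, which is not zero. Thus $(*)$ gives $\mathrm H_0(\alpha\otimes_Sk)\ne0$.

Let $F$ be a resolution of $k$ by free $\overline R$-modules of finite rank, and set $X=F\otimes_{\overline R}S$. As $f$ is regular, $K\to\overline R$ is a quasi-isomorphism. By (3.1) there are isomorphisms
$$\mathrm H_i(X\otimes_SM)\cong\operatorname{Tor}_i^{\overline R}(k,M)\cong\operatorname{Tor}^K_i(k,M),$$
natural in the complex of $S$-modules $M$.

Let $Q$ be a perfect complex over $S$, and take $\chi$ and $\theta$ from Proposition (3.3). Since $\operatorname{pd}_RS$ is finite, we have
$$\operatorname{Tor}^K_i(k,K\otimes_RQ)\cong\operatorname{Tor}^R_i(k,Q)=0\qquad\text{for }i\gg0.$$
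Hence $\operatorname{Tor}^K_i(k,\chi)$ is bijective for $i\gg0$. Applying $\operatorname{Tor}_i^K(k,-)$ to the equality $\theta=(\alpha\otimes_SQ)\circ\chi$, we obtain
$$\operatorname{Im}\mathrm H_i(X\otimes_S\alpha\otimes_SQ)=\operatorname{Im}\mathrm H_i(X\otimes_S\theta)\qquad\text{for }i\gg0.$$
Proposition (2.1) now yields $\operatorname{Tor}_i^{\overline R}(k,S)=\mathrm H_i(X)=0$ for $i\gg0$. □

(4.2) THEOREM. *If $\operatorname{pd}_RS<\infty$ and $(*)$ holds, then $\mathfrak a$ is generated by an $R$-regular sequence.*

*Proof.* We induct on the minimal number of generators of $\mathfrak a$. There is nothing to prove when $\mathfrak a=0$.

A nonzero ideal with a finite free resolution contains a regular element; cf. [8, (1.4.7)]. If $\mathfrak a\ne0$, it therefore lies in no associated prime of $R$, and prime avoidance provides a regular element $f\in\mathfrak a\smallsetminus\mathfrak m\mathfrak a$. Set $\overline R=R/fR$. By Theorem (4.1), $\operatorname{pd}_{\overline R}S$ is finite.

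We check that $\overline R\to S$ satisfies $(*)$. By (1.3.1) and (1.3.4), the top row below is an exact triangle. Completing the left square gives a morphism of exact triangles
$$\begin{array}{cccccc}
\Sigma S&\xrightarrow{\ u\ }&\mathrm L(S|R)&\longrightarrow&\mathrm L(S|\overline R)&\longrightarrow\\
\big\|&&\big\downarrow{\scriptstyle\gamma}&&\big\downarrow{\scriptstyle\overline\gamma}&\\
\Sigma S&\xrightarrow{\ \gamma u\ }&\Sigma P&\longrightarrow&\Sigma\overline P&\longrightarrow
\end{array}$$
in which $\overline P$ is perfect. Apply $\mathrm H_1(-\otimes^{\mathbf L}_Sk)$. As $\mathrm H_0(\Sigma k)=0$, the terms of the third column become the cokernels of the maps induced by $u$ and $\gamma u$. The middle vertical map is injective and the left one is the identity, so the map of cokernels is injective.

The ideal $\mathfrak a/fR$ needs fewer generators than $\mathfrak a$, so by induction it is generated by an $\overline R$-regular sequence. Then $f$, followed by a lifting of that sequence, is an $R$-regular sequence generating $\mathfrak a$. □

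It remains to deduce the theorems of Section 1, so $\varphi\colon R\to S$ is once more an arbitrary homomorphism of noetherian rings.

*Proof of Theorem* (1.2). Choose a Cohen factorization $R_{\mathfrak q\cap R}\to R'\to S'$, where $S'=\widehat{S_{\mathfrak q}}$, and set $\ell=k(\mathfrak q)$. From (1.3.2) and Lemma (1.4) we get $\operatorname{pd}_{R'}S'<\infty$ and $\mathrm D_n(S'|R',\ell)=0$.

By (1.3.4), the complex $\mathrm L(S'|R')$ has a minimal free resolution $L'$. This is a complex of free $S'$-modules of finite rank, concentrated in positive degrees, such that $L'\otimes_{S'}\ell$ has zero differential. Thus $L'_n\otimes_{S'}\ell\cong\mathrm D_n(S'|R',\ell)=0$, and so $L'_n=0$.

It follows that the projection $\gamma\colon L'\to L'_{<n}$ is a chain map. Its target is perfect, and $\mathrm H_1(\gamma\otimes_{S'}\ell)$ is bijective because $n\ge2$. Hence $R'\to S'$ satisfies $(*)$, and Theorem (4.2) shows that its kernel is generated by a regular sequence. □

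*Proof of Theorem* (1.1). The implication (i) $\Rightarrow$ (ii) was proved in Section 1, and (ii) $\Rightarrow$ (iii) is trivial. If (iii) holds, then Theorem (1.2) applies at every prime of $S$, which gives (i). □

The same criterion gives Vasconcelos' conjecture on the conormal module, first proved in [5].

(4.3) COROLLARY (Briggs). *Let $\mathfrak a$ be a proper ideal of a noetherian local ring $R$, and set $S=R/\mathfrak a$. If $\operatorname{pd}_RS$ and $\operatorname{pd}_S(\mathfrak a/\mathfrak a^2)$ are finite, then $\mathfrak a$ is generated by a regular sequence.*

*Proof.* Let $P$ be a finite free resolution of $\mathfrak a/\mathfrak a^2$ over $S$. By (1.3.4), truncation gives a morphism $\mathrm L(S|R)\to\Sigma(\mathfrak a/\mathfrak a^2)\simeq\Sigma P$ that induces an isomorphism on $\mathrm H_1(-\otimes_S^{\mathbf L}k)$. Apply Theorem (4.2). □

## References

[1] M. André, *Homologie des algèbres commutatives*, Grundlehren Math. Wiss. **206**, Springer, 1974.

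[2] L. L. Avramov, Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology, *Ann. of Math.* **150** (1999), 455–487.

[3] L. L. Avramov, H.-B. Foxby, and B. Herzog, Structure of local homomorphisms, *J. Algebra* **164** (1994), 124–145.

[4] L. L. Avramov and S. Halperin, On the non-vanishing of cotangent homology, *Comment. Math. Helv.* **62** (1987), 169–184.

[5] B. Briggs, Vasconcelos' conjecture on the conormal module, *Invent. Math.* **227** (2022), 415–428.

[6] B. Briggs, E. Grifo, and J. Pollitz, Bounds on cohomological support varieties, arXiv:2210.15574.

[7] B. Briggs and S. B. Iyengar, Rigidity properties of the cotangent complex, *J. Amer. Math. Soc.* **36** (2023), 291–310.

[8] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge Stud. Adv. Math. **39**, Cambridge Univ. Press, 1998.

[9] D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, *Trans. Amer. Math. Soc.* **260** (1980), 35–64.

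[10] D. Ferrand, Suite régulière et intersection complète, *C. R. Acad. Sci. Paris Sér. A* **264** (1967), 427–428.

[11] F. Goichot, Homologie de Tate–Vogel équivariante, *J. Pure Appl. Algebra* **82** (1992), 39–64. (The complex $Z$ in (2.1), a product modulo a direct sum, is in the spirit of Vogel's construction described there.)

[12] T. H. Gulliksen, A change of ring theorem with applications to Poincaré series and intersection multiplicity, *Math. Scand.* **34** (1974), 167–183.

[13] L. Illusie, *Complexe cotangent et déformations* I, Lecture Notes in Math. **239**, Springer, 1971.

[14] S. B. Iyengar, J. C. Letz, J. Liu, and J. Pollitz, Exceptional complete intersection maps of local rings, arXiv:2107.07354.

[15] B. Keller, Deriving DG categories, *Ann. Sci. École Norm. Sup.* **27** (1994), 63–102.

[16] D. Quillen, On the (co-)homology of commutative rings, *Proc. Sympos. Pure Math.* **17**, Amer. Math. Soc., 1970, 65–87.

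[17] T. Schürg, Quillen's finiteness conjecture for the cotangent complex in positive characteristic, arXiv:2610.03208.

[18] J. M. Turner, On simplicial commutative algebras with vanishing André–Quillen homology, *Invent. Math.* **142** (2000), 547–558.

[19] W. V. Vasconcelos, Ideals generated by $R$-sequences, *J. Algebra* **6** (1967), 309–316.
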